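\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin = 1.2in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Area bounds and stable capillary hypersurfaces]{Area bounds and the stable Bernstein theorem for capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that properly embedded stable capillary hypersurfaces in $\R^4_+$ and $\R^5_+$ are flat, for every contact angle and with no assumption on area growth. We also obtain local curvature estimates that are uniform in the angle. The main new ingredient holds in all dimensions: if the angle is not $\pi/2$, then stability alone bounds the perimeter of the wet region.
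\end{abstract}

\maketitle

\section{Introduction}

Chodosh, Edelen and Li \cite{ChEdLi, ChEdLi2} used the link between capillary surfaces and the one-phase Bernoulli problem to prove a curvature estimate $|A| \leq c\sin\theta$, with $c$ independent of the contact angle $\theta$, and a corresponding Bernstein theorem. Their hypersurfaces are required to minimize energy and to have density close to that of a half-plane. In low dimensions one expects stability to be enough. Here we confirm this in ambient dimensions four and five, for all angles. To do so we show that a non-orthogonal contact angle forces a priori area bounds.

We write $\R^{n+1}_+ = \{x_1 > 0\}$, identify $\del \R^{n+1}_+$ with $\R^n$, and take $n \geq 3$ throughout. For $\theta \in (0,\pi)$ the capillary energy of $\Omega \subset \R^{n+1}_+$ is
\[
\cA^\theta(\Omega) = \haus^n(\del^*\Omega \cap \R^{n+1}_+) - \cos\theta\, \haus^n(\del^*\Omega \cap \R^n).
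\]
Let $U \subset \R^{n+1}$ and $\Omega \subset \R^{n+1}_+ \cap U$ be open, and let $M$ be the closure in $U$ of $\del\Omega \cap \R^{n+1}_+ \cap U$. We call $\Omega$ a \emph{smooth stable domain} for $\cA^\theta$ in $U$ if the following hold. First, $M$ is a smooth embedded minimal hypersurface with boundary $\del M = M \cap \R^n$, and $\Omega$ lies on one side of it. Second, the outer unit normal $\nu$ of $\Omega$ satisfies $\nu \cdot e_1 = \cos\theta$ on $\del M$. Third,
\begin{equation}\label{eqn:stable}
\int_M |A|^2 \phi^2 + \int_{\del M} H \phi^2 \leq \int_M |\nabla \phi|^2, \qquad H := -\cot\theta\, A(\eta,\eta),
\end{equation}
for all compactly supported Lipschitz functions $\phi$ on $M$, which need not vanish on $\del M$. Here $A(X,Y) = D_X Y \cdot \nu$, and $\eta$ is the outer conormal of $\del M$. We refer to $\del M$ as the contact line. Any two-sided minimal hypersurface satisfying the second and third conditions is called a stable capillary hypersurface.

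Without boundary, the stable Bernstein problem has been solved: a complete two-sided stable minimal hypersurface in $\R^{n+1}$ is flat if $n \leq 6$. This is due to Chodosh--Li \cite{ChLi} for $n=3$, Chodosh--Li--Minter--Stryker \cite{CLMS} for $n=4$, Mazet \cite{Ma} for $n=5$, and Hong--Li--Wang \cite{HoLiWa} for $n=6$. By reflection this covers $\theta = \pi/2$. At the other extreme $\theta \to 0$, entire classical stable solutions of the one-phase problem in $\R^n$ are one-dimensional for $n \leq 6$. This is due to Chan--Fern\'andez-Real--Figalli--Serra \cite{CFFS} for $n=3$, Fern\'andez-Real--Serra \cite{FeSe} for $n=4$, and Long--Zhou \cite{LoZh}, building on \cite{OAI}, for $n=5,6$.

For the angles in between, the case $n=2$ is understood \cite{DeDe, HoSa, LiZhZh}, and there are two kinds of result in higher dimensions. Wang--Zhang \cite{WaZh}, extending work on cones in \cite{ChEdLi, PaToVe}, proved flatness of properly embedded stable capillary hypersurfaces for $n \leq 4$ and all $\theta$, and for $n = 5,6$ and $\theta$ near $\pi/2$, \emph{assuming Euclidean area growth}. Li--Lu--Xia \cite{LiLuXi} used $\mu$-bubbles to treat immersions with no growth assumption, for $n=3$ and \emph{a restricted range of angles}.

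We prove the following.

\begin{theorem}[curvature estimate for stable domains]\label{thm:est}
There are constants $\eps(n), c(n) > 0$ with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[(i)] $n \leq 4$ and $\theta \in (0,\pi)$ is arbitrary;
\item[(ii)] $n = 5$ and $74^\circ \leq \theta \leq 106^\circ$;
\item[(iii)] $n \leq 6$ and $|\sin 2\theta| \leq \eps$.
\end{enumerate}
If $\Omega$ is a smooth stable domain for $\cA^\theta$ in $B_1$, then
\begin{equation}\label{eqn:est-concl}
|A(x)| \leq c\,(\sin\theta + x_1) \quad \forall x \in M \cap B_{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
No minimality, density or area hypothesis is made, and $c$ does not depend on $\theta$. The term $x_1$ cannot be dropped. Indeed, a minimal graph that does not touch $\R^n$ bounds a stable domain for every $\theta$.
\end{remark}

\begin{cor}[stable Bernstein theorem]\label{cor:bernstein}
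Let $n, \theta$ be as in Theorem \ref{thm:est}, and let $M$ be a connected, properly embedded, stable capillary hypersurface in $\overline{\R^{n+1}_+}$ with angle $\theta$. Then $M$ is flat. In particular this holds in $\R^4_+$ and $\R^5_+$ for every angle.
\end{cor}

\begin{proof}
The half-space is simply connected, so $M$ separates it. One of the two sides is a smooth stable domain $\Omega$ in $\R^{n+1}$. Applying Theorem \ref{thm:est} to $R^{-1}\Omega$ gives $|A| \leq 2c/R$ on $M \cap B_{R/2}$, and we let $R \to \infty$.
\end{proof}

The core of the paper consists of two a priori estimates. The first has no restriction on the dimension.

\begin{theorem}[contact line bound]\label{thm:line}
Let $\theta \neq \pi/2$, and let $\Omega$ be a smooth stable domain for $\cA^\theta$ in $B_1$. Then
\[
\haus^{n-1}(\del M \cap B_{1/2}) \leq c(n,\theta).
\]
\end{theorem}

\begin{theorem}[area bound]\label{thm:area}
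Let $n \leq 5$ and $\theta \neq \pi/2$. There are $\delta(n,\theta), c(n,\theta) > 0$ with the following property. Let $\Omega$ be a smooth stable domain for $\cA^\theta$ in $B_1$, and let $M'$ be the union of the components of $M \cap B_\delta$ that meet $\R^n$. Then
\[
\haus^n(M' \cap B_r) \leq c r^n \quad \forall r \in (0,\delta].
\]
In particular, for $n \leq 5$ and $\theta \neq \pi/2$, every connected, properly embedded, stable capillary hypersurface in $\overline{\R^{n+1}_+}$ with non-empty boundary has Euclidean area growth.
\end{theorem}

\begin{remark}\label{rem:uniform}
The constants in Theorems \ref{thm:line} and \ref{thm:area} are uniform for $\theta$ in compact subsets of $(0,\pi) \setminus \{\pi/2\}$. Both local estimates fail at $\theta = \pi/2$, as a large collection of parallel half-planes shows.
\end{remark}

The idea behind Theorem \ref{thm:line} is as follows. Suppose $\theta < \pi/2$. If the contact line is very large, then the wet region is mostly thin. The two walls over a thin wet strip lean towards each other, and they must bend in order not to cross. This costs curvature. To pay for it using stability we need a cutoff function on $M$, and the energy of an extrinsic cutoff is controlled only by the area of $M$, which is unknown. We use instead the solution $k$ of a linear Dirichlet problem on $M$, with $k = 1$ on $\del M$. For such a function the boundary term in Reilly's formula is exactly the one in \eqref{eqn:stable}. As a result the energy of $k$ is bounded by the measure of $\del M$ alone, and the estimate closes. For $n \leq 5$ the same identity puts $\nabla k$ in $L^q$ for some $q>n$, which leads to Theorem \ref{thm:area}.

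The combination of Bochner's formula with stability goes back to Schoen--Yau \cite{ScYa}; see also \cite{CaShZh, LiWa}. Detecting curvature on two-dimensional slices is an idea of Schoen--Simon \cite{ScSi}.

\begin{remark}
The proofs of Theorems \ref{thm:line} and \ref{thm:area} use only classical tools. Theorem \ref{thm:est} combines them with the classification results quoted above, which are stated precisely in Theorem \ref{thm:known}; several of these are recent preprints. We do not treat immersed hypersurfaces, so Corollary \ref{cor:bernstein} does not contain the theorem of \cite{LiLuXi}. We also do not settle the remaining angles for $n = 5,6$, where the classification of stable cones is still open.
\end{remark}

\section{Proof of Main Theorems}

Passing to the complement of $\Omega$ exchanges $\theta$ and $\pi - \theta$, so we always assume $\theta \leq \pi/2$. Up to the end of the proof of Theorem \ref{thm:area} we assume $\theta < \pi/2$, and $c$ denotes a constant depending only on $n$ and $\theta$, locally uniformly in $\theta \in (0,\pi/2)$.

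Let $S = \overline\Omega \cap \R^n$ be the wet region, let $\bar\nu$ be its outer unit normal in $\R^n$, and set $w = \nu \cdot e_1$. On $\del M$ we have
\begin{equation}\label{eqn:frame}
\nu = \cos\theta\, e_1 + \sin\theta\, \bar\nu, \qquad \eta = -\sin\theta\, e_1 + \cos\theta\, \bar\nu .
\end{equation}
Since $A$ is trace-free, it follows that $\Div_{\del M} \eta = \cot\theta \Div_{\del M} \nu = -H$.

We recall some standard inequalities (cf.\ \cite{LiZhZh, WaZh}), valid for compactly supported Lipschitz $\phi$. The function $x_1$ is harmonic on $M$ and $\del_\eta x_1 = -\sin\theta$, so
\begin{equation}\label{eqn:trace}
\sin\theta \int_{\del M} |\phi| \leq \int_M |\nabla \phi|.
\end{equation}
Combined with the Michael--Simon inequality \cite{MiSi}, this gives $\|\phi\|_{L^{n/(n-1)}} \leq c\|\nabla\phi\|_{L^1}$. Applying this to powers of $|\phi|$, as in the proof of \cite[Theorem 7.10]{GiTr}, we get for $q>n$
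\begin{equation}\label{eqn:sobolev}
\|\phi\|_{L^{2n/(n-2)}} \leq c \|\nabla\phi\|_{L^2}, \qquad
\sup|\phi| \leq c(q)\, \|\nabla\phi\|_{L^q}\, \haus^n(\{\phi \neq 0\})^{\frac1n - \frac1q}.
\end{equation}
Next, $\nabla w = -A(\nabla x_1)$ and $\Delta w = -|A|^2 w$. Therefore $\zeta = 1 - w\cos\theta$ satisfies $\Delta\zeta + |A|^2\zeta = |A|^2$ on $M$, while $\zeta = \sin^2\theta$ and $\del_\eta\zeta = H\zeta$ on $\del M$. Testing \eqref{eqn:stable} with $\zeta\phi$ gives $\int \zeta|A|^2\phi^2 \leq \int \zeta^2|\nabla\phi|^2$, and hence
\begin{equation}\label{eqn:stable2}
\int_M |A|^2\phi^2 \leq c\int_M |\nabla\phi|^2 .
\end{equation}
Since $|\nabla\zeta| \leq |A|$ and $|\Delta\zeta| \leq |A|^2$, we also have
\begin{equation}\label{eqn:H}
\int_{\del M} H\phi^2 = \frac{1}{\sin^2\theta}\int_M \Div(\phi^2\nabla\zeta) \leq \frac12 \int_M |\nabla\phi|^2 + c\int_M |A|^2\phi^2 .
\end{equation}

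Our first lemma is a Hessian estimate for the Dirichlet problem in which no curvature terms appear.

\begin{lemma}\label{lem:hess}
Let $k$ be a smooth function on $M$ that is constant on $\del M$. Then for every compactly supported Lipschitz $\phi$,
\[
\int_M |\nabla^2 k|^2\phi^2 \leq c(n) \int_M (\Delta k)^2\phi^2 + |\nabla k|^2|\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
Set $f = |\nabla k|$ and $X = \nabla^2 k(\nabla k) - \Delta k\,\nabla k = f\nabla f - \Delta k\,\nabla k$. The Bochner and Gauss formulas give
\[
\Div X = |\nabla^2 k|^2 - (\Delta k)^2 - |A(\nabla k)|^2 .
\]
On $\del M$ we have $\nabla k = (\del_\eta k)\eta$ and $\Delta k = \nabla^2k(\eta,\eta) - H\del_\eta k$, so $X \cdot \eta = Hf^2$. This yields Reilly's formula \cite{Re} with a compactly supported Lipschitz weight $\psi$:
\begin{equation}\label{eqn:reilly}
\int_M \psi\big(|\nabla^2k|^2 - (\Delta k)^2 - |A(\nabla k)|^2\big) + \nabla\psi\cdot(f\nabla f - \Delta k\,\nabla k) = \int_{\del M} Hf^2\psi .
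\end{equation}
Take $\psi = \phi^2$, and bound the right side by testing \eqref{eqn:stable} with $f\phi$. The terms $2f\phi\,\nabla f\cdot\nabla\phi$ cancel, and $|A(\nabla k)| \leq |A|f$. We are left with
\begin{equation}\label{eqn:hess-1}
\int_M \big(|\nabla^2k|^2 - |\nabla f|^2\big)\phi^2 \leq \int_M \big(|\phi\,\Delta k| + f|\nabla\phi|\big)^2 .
\end{equation}
Almost everywhere on $\{f=0\}$ both $\nabla f$ and $\nabla^2 k$ vanish. Where $f>0$, choose an orthonormal frame whose first vector is $\nabla k/f$. Then $|\nabla f|^2 = \sum_j k_{1j}^2$, and
\begin{equation}\label{eqn:kato}
|\nabla^2k|^2 - |\nabla f|^2 = \sum_{j\geq2}k_{1j}^2 + \sum_{i,j\geq2}k_{ij}^2 \geq \sum_{j\geq2}k_{1j}^2 + \frac{(k_{11} - \Delta k)^2}{n-1}.
\end{equation}
It follows that $|\nabla^2k|^2 \leq 2n(|\nabla^2k|^2 - |\nabla f|^2) + 2(\Delta k)^2$. Together with \eqref{eqn:hess-1} this proves the lemma.
\end{proof}

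We can now build the cutoff function. Write $\ell(B) = \haus^{n-1}(\del M \cap B)$ and $\rho(x) = 1 - |x|^2$.

\begin{lemma}\label{lem:cutoff}
Let $\Omega$ be a smooth stable domain in a neighborhood of $\overline{B_1}$. There is a smooth function $k : M\cap B_1 \to [0,1]$ with
\begin{equation}\label{eqn:k}
\rho^2\Delta k = 16k \ \text{ on } M\cap B_1, \qquad k = 1 \ \text{ on } \del M\cap B_1,
\end{equation}
and it satisfies
\begin{equation}\label{eqn:k-energy}
\int_{M\cap B_{3/4}} \big(k^2 + |\nabla k|^2 + |\nabla^2k|^2\big) + \int_{M\cap B_{1/2}} |A|^2k^2 \leq c\,\ell(B_1).
\end{equation}
\end{lemma}

\begin{proof}
For $r<1$, solve the equation weakly on $(M\setminus\del M)\cap B_r$ with boundary value $1$. The solutions take values in $[0,1]$ by the maximum principle. By interior and boundary elliptic estimates, they subconverge as $r\to1$ to a smooth solution $k$ of \eqref{eqn:k}.

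Let $\rho_s = (\rho - s)_+$ for $s>0$, and note that $|\nabla\rho_s| \leq 2$. Multiply $\Delta k$ by $(1-k)\rho_s^2$ and integrate by parts. There is no boundary term, and we get $\int \rho_s^2|\nabla k|^2 \leq c\,\haus^n(M\cap B_1)$. Thus
\[
E := \int_{M\cap B_1} \rho^2|\nabla k|^2 + 16k^2
\]
is finite. We will use nothing else about the area of $M$.

Apply Lemma \ref{lem:hess} with $\phi = \rho_s^2$, and then \eqref{eqn:trace} with $\phi = \rho_s^3|\nabla k|^2$. Letting $s \to 0$ we obtain
\begin{equation}\label{eqn:k-1}
\int_{M\cap B_1} \rho^4|\nabla^2k|^2 \leq cE, \qquad \int_{\del M\cap B_1} \rho^3|\nabla k|^2 \leq cE .
\end{equation}
Now multiply $\Delta k$ by $k\rho_s^2$, integrate by parts, and let $s\to0$. Using \eqref{eqn:k-1} and Cauchy--Schwarz,
\[
E \leq \int_{\del M\cap B_1}\rho^2|\nabla k| + 4\int_{M\cap B_1}\rho k|\nabla k| \leq c\,\big(\ell(B_1)E\big)^{1/2} + \frac12E .
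\]
Hence $E \leq c\,\ell(B_1)$. With \eqref{eqn:k-1} this bounds the first integral in \eqref{eqn:k-energy}. For the second, apply \eqref{eqn:stable2} to the product of $k$ and a standard cutoff supported in $B_{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Suppose first that $\Omega$ is a smooth stable domain in a neighborhood of $\overline{B_1}$. We claim that
\begin{equation}\label{eqn:line-1}
\ell(B_{1/4}) \leq c/t + ct\,\ell(B_1) \quad \text{ whenever } 0 < t < \tfrac1{12}\cos\theta .
\end{equation}
Let $k$ be given by Lemma \ref{lem:cutoff}, and set
\[
g = k|A| + |\nabla k|, \qquad \sigma = \tfrac12\min\{\cos\theta,\ n^{-1/2}\sin\theta\}.
\]

Fix $e \in \{e_2,\dots,e_{n+1}\}$. For $y$ orthogonal to $e_1$ and $e$, consider the plane $\Pi_y = y + \operatorname{span}\{e,e_1\}$ and the line $L_y = \Pi_y\cap\R^n$. By Sard's theorem, for almost every $y$ the plane $\Pi_y$ is transverse to $M$, and $L_y$ is transverse to $\del M$ in $\R^n$. Fix such a $y$. Then $\Gamma_y = M\cap\Pi_y$ is a properly embedded one-manifold with boundary $\del M\cap L_y$. We orient $L_y$ by $e$, and call the components of $S\cap L_y\cap B_1$ wet intervals.

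Let $N(y)$ be the number of points of $\del M\cap L_y\cap B_{1/4}$ at which $|\bar\nu\cdot e| \geq n^{-1/2}$. Each of these points is an endpoint of a wet interval. At most $2/t$ wet intervals are longer than $t$. Consider a wet interval $[a,b]$ of length at most $t$, with at least one endpoint counted by $N(y)$. Then $a,b\in\del M$, and by \eqref{eqn:frame}
\begin{equation}\label{eqn:line-2}
\nu(a)\cdot e < 0 < \nu(b)\cdot e, \qquad |\nu(a) - \nu(b)| \geq n^{-1/2}\sin\theta > \sigma .
\end{equation}

The vector $we - (\nu\cdot e)e_1$ is tangent to $\Gamma_y$, and $w = \cos\theta>0$ at $a$ and $b$. So by \eqref{eqn:line-2}, the curves of $\Gamma_y$ issuing from $a$ and from $b$ both start out above $[a,b]$. For $p \in\{a,b\}$, follow the curve from $p$ until either $|\nu - \nu(p)| = \sigma$, or it arrives over the other endpoint. Call this arc $\gamma_p$. Along it $w \geq \frac12\cos\theta$. Hence it is a graph over a subinterval of $[a,b]$, has length at most $2t/\cos\theta$, and stays in $B_{1/2}$. It cannot end early by returning to $\R^n$, because $(a,b)$ contains no point of $\del M$.

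Suppose both arcs were graphs over all of $[a,b]$. One has height zero at $a$ and the other at $b$, so they would meet. As $\Gamma_y$ is embedded, they would then coincide. This gives $|\nu(b) - \nu(a)| \leq \sigma$, contrary to \eqref{eqn:line-2}. Therefore one of the arcs $\gamma_p$ ends at a point $x$ with $|\nu(x) - \nu(p)| = \sigma$. Since $k(p) = 1$ and $|\nabla(k\nu)| \leq g$,
\[
\int_{\gamma_p} g \geq |k(x)\nu(x) - \nu(p)| \geq \max\{1 - k(x),\ \sigma - (1 - k(x))\} \geq \sigma/2 .
\]
By Cauchy--Schwarz, $1 \leq ct\int_{\gamma_p}g^2$. Arcs belonging to different wet intervals are disjoint, so
\[
N(y) \leq 4/t + ct\int_{\Gamma_y\cap B_{1/2}} g^2 .
\]

We integrate this over $|y|<1/4$. The projection onto $\operatorname{span}\{e,e_1\}^\perp$ has Jacobian $|\bar\nu\cdot e|$ on $\del M$, and Jacobian at most $1$ on $M$. The area and coarea formulas therefore give
\[
\haus^{n-1}\big(\del M\cap B_{1/4}\cap\{|\bar\nu\cdot e| \geq n^{-1/2}\}\big) \leq c/t + ct\int_{M\cap B_{1/2}}g^2 .
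\]
At each point of $\del M$ one of the $n$ choices of $e$ has $|\bar\nu\cdot e| \geq n^{-1/2}$. Summing over $e$ and using \eqref{eqn:k-energy}, we obtain \eqref{eqn:line-1}.

Now let $\Omega$ be as in the theorem. We conclude by Simon's absorption argument. Call a ball $B_r(z)$ admissible if $z\in\R^n$ and $B_{2r}(z)\subset B_{3/4}$, and let $Q<\infty$ be the supremum of $\ell$ over admissible balls. Given an admissible $B_r(z)$, cover $B_r(z)\cap\R^n$ by $c(n)$ balls $B_{r/8}(z')$ with $z'\in B_r(z)\cap\R^n$. Each $B_{r/2}(z')$ is admissible. Applying \eqref{eqn:line-1} in these balls, after rescaling, gives $Q \leq c/t + ctQ$. We choose $t$ small and get $Q\leq c$. Finally, $B_{1/2}\cap\R^n$ is covered by $c(n)$ admissible balls.
\end{proof}

To pass from the contact line to the area we need better integrability of $\nabla k$. This is the only step of Theorem \ref{thm:area} that restricts the dimension.

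\begin{lemma}\label{lem:Lq}
Let $n\leq5$, let $\Omega$ be a smooth stable domain in $B_2$, and let $k$ be given by Lemma \ref{lem:cutoff}. There is $q = q(n,\theta)>n$ such that
\[
\int_{M\cap B_{1/4}}|\nabla k|^q \leq c .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:line}, the right side of \eqref{eqn:k-energy} is at most $c$. Set $f = |\nabla k|$. By \eqref{eqn:sobolev}, $f$ is bounded in both $L^2$ and $L^{2n/(n-2)}$ on $M\cap B_{1/2}$. Since $2n/(n-2) \geq 10/3$, we have
\begin{equation}\label{eqn:Lq-1}
\int_{M\cap B_{1/2}} f^{2p} \leq c \quad \forall p\in[1,5/3].
\end{equation}

Add $1-2\tau$ times \eqref{eqn:stable} to $2\tau$ times \eqref{eqn:H}. If $\tau = \tau(\theta)>0$ is small, this shows that every compactly supported Lipschitz $F$ satisfies
\begin{equation}\label{eqn:Lq-2}
\frac45\int_M|A|^2F^2 + \int_{\del M}HF^2 \leq (1-\tau)\int_M|\nabla F|^2 .
\end{equation}
The expression $\beta = 2p - \frac34 - (1-\tau)p^2$ equals $9\tau/4$ at $p = 3/2$. We can therefore fix $p\in(3/2,5/3]$ with $\beta \geq \tau$.

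Let $\phi$ be a standard cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Put
\[
F = f^p\phi, \qquad G = f^{p-1}\phi\,|\nabla f|, \qquad R = f^{p-1}\big(\phi\,|\Delta k| + f|\nabla\phi|\big),
\]
so that $|\nabla F| \leq pG + R$. Since $n\leq5$ and $A$ is trace-free, $|A(\nabla k)|^2 \leq \frac45|A|^2f^2$. Also, by \eqref{eqn:kato},
\[
|\nabla^2k|^2 \geq \tfrac54|\nabla f|^2 - \tfrac12|\Delta k||\nabla f| .
\]
We insert these bounds into \eqref{eqn:reilly} with the Lipschitz weight $\psi = f^{2p-2}\phi^2$. The term $\nabla\psi\cdot f\nabla f$ contributes $(2p-2)G^2$ up to an error $cGR$, and we find
\[
\Big(2p - \frac34\Big)\int_MG^2 \leq \frac45\int_M|A|^2F^2 + \int_{\del M}HF^2 + c\int_M(GR + R^2).
\]
By \eqref{eqn:Lq-2} we deduce $\beta\int G^2 \leq c\int(GR + R^2)$, and hence $\int|\nabla F|^2 \leq c\int R^2$.

On $B_{1/2}$ we have $|\Delta k| \leq ck$ and $k\leq1$, so $R^2 \leq c(k^2 + f^{2p})$. Thus $\int R^2 \leq c$ by \eqref{eqn:k-energy} and \eqref{eqn:Lq-1}. Now \eqref{eqn:sobolev} proves the lemma with
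\[
q = \frac{2pn}{n-2} > \frac{3n}{n-2} \geq n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
After a dilation we may assume that $\Omega$ is a smooth stable domain in $B_2$. Let $k$ and $q$ be as in Lemma \ref{lem:Lq}. We first show that
\begin{equation}\label{eqn:area-1}
\haus^n(\{k\geq1/2\}\cap B_r) \leq cr^n \quad\forall r\leq1/4 .
\end{equation}
Let $u = \min\{1,(4k-1)_+\}$. Then $u=1$ on $\{k \geq 1/2\}$, and in particular on $\del M$. If $Y$ is a vector field with compact support in $B_1$ that is tangent to $\R^n$, then \eqref{eqn:frame} gives
\[
\int_M u^q\Div_MY + \nabla u^q\cdot Y = \cos\theta\int_{\del M}Y\cdot\bar\nu = \cos\theta\int_S\Div_{\R^n}Y .
\]
We take $Y$ radial, as in the usual proof of the monotonicity formula (see \cite[\S17--18]{Si}). Writing $I(r) = r^{-n}\int_{M\cap B_r}u^q$, we get for $r<1/4$, in the sense of distributions,
\[
\frac{d}{dr}\Big(I(r) - \cos\theta\,\frac{\haus^n(S\cap B_r)}{r^n}\Big) \geq -r^{-n}\int_{M\cap B_r}|\nabla u^q| \geq -c\,r^{-n/q}I(r)^{1-1/q}.
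\]
The last step uses H\"older's inequality and Lemma \ref{lem:Lq}. The quantity $I_* = \sup_{r\leq1/4}I(r)$ is finite because $M$ is smooth. We have $I(1/4)\leq c$ because $u^q\leq16k^2$, and trivially $\haus^n(S\cap B_r) \leq cr^n$. Since $q>n$, we may integrate to get $I_* \leq c + cI_*^{1-1/q}$. This proves \eqref{eqn:area-1}.

It remains to find $\delta \leq 1/8$ such that $k>1/2$ on $M'$. If this fails for a given $\delta$, then $k$ takes every value in $[1/2,1]$ on $M\cap B_\delta$. Divide $(1/2,1)$ into $J$ disjoint open intervals of equal length. By \eqref{eqn:area-1}, one of them, say $K$, satisfies
\[
m := \haus^n(\{k\in K\}\cap B_{2\delta}) \leq c\delta^n/J .
\]
Let $T$ be the tent function of height $1$ on $K$, and let $\phi = T(k)\min\{1,(2 - |x|/\delta)_+\}$. Then $\sup\phi = 1$. By \eqref{eqn:sobolev} and Lemma \ref{lem:Lq},
\[
1 \leq c\big(J + \delta^{-1}m^{1/q}\big)m^{\frac1n-\frac1q} \leq cJ\delta^{1-n/q} + cJ^{-1/n}.
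\]
This is impossible if we first choose $J$ large and then $\delta$ small. The local estimate follows.

For the last assertion, let $\Omega$ be the smooth stable domain bounded by $M$. Any compact subset of $M$ lies, for large $R$, in a component of $M\cap B_{\delta R}$ that meets $\R^n$. We apply the local estimate to $R^{-1}\Omega$ and let $R\to\infty$.
\end{proof}

\vspace{3mm}

We turn to Theorem \ref{thm:est}. From now on $c$ depends only on $n$. We write $\cB_r(x)$ for intrinsic balls in $M$, $d(x)$ for the intrinsic distance from $x$ to $\del M$, and $P:\R^{n+1}\to\R^n$ for the orthogonal projection. We will use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{ChLi, CLMS, Ma, HoLiWa} For $n\leq6$, a complete two-sided stable minimal immersion $M^n\to\R^{n+1}$ without boundary is flat.
\item[(b)] \cite{CFFS, FeSe, LoZh} Let $n\leq6$, and let $v:\R^n\to[0,\infty)$ be a classical stable solution of the one-phase problem. That is, $\{v>0\}$ is a smooth domain in which $v$ is harmonic, $|Dv| = 1$ on its boundary, and
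\[
\int_{\del\{v>0\}}H\phi^2 \leq \int_{\{v>0\}}|D\phi|^2 \quad \forall\phi\in C^1_c(\R^n),
\]
where $H = -D^2v(Dv,Dv)$. Then $D^2v = 0$ in $\{v>0\}$.
\item[(c)] \cite{WaZh} Let $\theta<\pi/2$, and suppose that $n\leq4$, or that $n=5$ and $\theta>73.336^\circ$. Let $M$ be a properly immersed stable capillary hypersurface in $\overline{\R^{n+1}_+}$ with Euclidean area growth. Assume that $M$ is embedded, except that two sheets may touch at points of $\R^n$ where their normals $\bar\nu$ are opposite. Assume also that, for some measurable $Z\subset\R^n$, the varifold $[M] + \cos\theta[Z]$ is stationary for vector fields tangent to $\R^n$. Then $M$ is flat.
\end{enumerate}
\end{theorem}

For embedded $M$, part (c) is \cite[Corollary 1.9]{WaZh}. The touching points allowed in (c) are regular in the sense of \cite[Definition 1.4]{WaZh}, so the rescalings $R^{-1}M$ belong to the class of \cite[Definition 1.7]{WaZh}. By the regularity and compactness theorem of that paper \cite[Theorem 1.8]{WaZh}, they subconverge smoothly as $R\to\infty$, which gives (c) as stated.

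The next lemma handles small angles. It adapts the blow-up argument of \cite{ChEdLi, ChEdLi2} to stable domains.

\begin{lemma}\label{lem:small}
Let $n\leq6$. There is $\eps_0(n)>0$ with the following property. Let $\theta\leq\eps_0$, and let $\Omega$ be a smooth stable domain for $\cA^\theta$ in $B_2$, with $0\in\del M$ and $|A|\leq\eps_0$ on $M$. Then $|A|\leq c\theta$ on $\cB_{1/32}(0)$.
\end{lemma}

\begin{proof}
On $\cB_{1}(0)$ we have $|\nu - e_1|\leq2\eps_0$, and on $\cB_{1/8}(0)$ we have $x_1\leq\eps_0$. We claim that, if $\eps_0$ is small, $P$ is injective on $\cB_{1/8}(0)\setminus\del M$. Otherwise some $x\in\cB_{1/8}(0)$ has a point of $M\setminus\del M$ directly below it. Let $x'$ be the highest such point. The open segment between $x'$ and $x$ lies in $\Omega$, so $w(x')\leq0$. Hence $w\leq\eps_0$ on $\cB_1(x')$, and this ball does not meet $\del M$. It is thus a nearly flat disk in $\R^{n+1}_+$ whose center has height at most $\eps_0$. So it is nearly horizontal, and contains the graph of a positive function over $B^n_{1/2}(Px)$. A path in $\cB_{1/8}(0)$ from $x$ to $0$ starts above this graph and ends below it. At a point where they meet we would have both $w\leq\eps_0$ and $w\geq1-2\eps_0$. This proves the claim.

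Next let $x\in\cB_{1/16}(0)\setminus\del M$. Let $B^n_r(Px)$ be the largest ball over which the sheet through $x$ is the graph of a positive function $u$. Then $r$ is comparable to $d(x)$, and at some point of $\del B^n_r(Px)$ we have $u=0$ and $|Du| = \tan\theta$. The Harnack inequality and the Hopf barrier for the minimal surface equation give $u\leq c\theta r$ on $B^n_{r/2}(Px)$. By interior estimates,
\begin{equation}\label{eqn:small-1}
|\nabla x_1| \leq c\theta, \qquad |A| \leq c\theta/d \qquad\text{on }\cB_{1/16}(0).
\end{equation}

Suppose now that the lemma fails however small $\eps_0$ is. Then there are examples $M_i$ with $\theta_i\to0$ for which the maximum of
\[
\big(1/16 - \operatorname{dist}_{M_i}(x,0)\big)|A_{M_i}(x)|/\tan\theta_i
\]
tends to infinity. Let $p_i$ be a maximum point, and dilate $M_i$ by the factor $|A_{M_i}(p_i)|/\tan\theta_i$. On intrinsic balls about $p_i$ whose radii tend to infinity, the dilated hypersurfaces are locally graphs of functions $(\tan\theta_i)v_i$. These solve
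\[
\Div\frac{Dv_i}{\sqrt{1+\tan^2\theta_i|Dv_i|^2}} = 0, \qquad v_i = 0 \text{ and } |Dv_i| = 1 \text{ on } \del M_i,
\]
with $|Dv_i| + |D^2v_i|\leq c$ and $|D^2v_i|(p_i)\to1$. By \eqref{eqn:small-1}, $d(p_i)$ stays bounded after the dilation. Schauder estimates, applied near $\del M_i$ after a hodograph transform (cf.\ \cite[Proposition 4.11]{ChEdLi}), bound all higher derivatives uniformly in $i$.

A subsequence therefore converges, in the pointed intrinsic sense, to a complete connected flat manifold $X$ with non-empty smooth boundary. It carries a local isometry $P:X\to\R^n$, which by the first claim is injective on the interior of $X$. It also carries a Lipschitz harmonic function $v$, positive in the interior, with $v = 0$ and $|Dv| = 1$ on $\del X$. The Hessian of $v$ is bounded and not identically zero. Finally, \eqref{eqn:stable} passes to the limit and gives the stability inequality of Theorem \ref{thm:known}(b) on $X$. We will have a contradiction once we know that $P$ is a proper embedding.

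We first show $|Dv|\leq1$, by a standard argument. Suppose that $m = \sup|Dv|>1$, and choose points at which $|Dv|\to m$. Rescale the largest interior ball about each of them to unit size. This produces positive $m$-Lipschitz harmonic functions $h_j$ on $B_1^n$ with $|Dh_j(0)|\to m$, and with $h_j(z) = 0$ and $|Dh_j(z)| = 1$ at a fixed $z\in\del B_1^n$. By the maximum principle any limit $h$ is affine, so $h(y) = m(1 - y\cdot z)$. Poisson's formula and Fatou's lemma now give, for a dimensional constant $c_n$,
\[
m = c_n\int_{\del B_1^n}\frac{h(y)}{|y-z|^n} \leq \liminf_j\, c_n\int_{\del B_1^n}\frac{h_j(y)}{|y-z|^n} \leq 1,
\]
a contradiction. So the non-constant subharmonic function $|Dv|^2$ is maximal along $\del X$, and Hopf's lemma gives $H>0$.

Suppose two points of $X$ have the same image. Since $P$ is injective on the interior, they are boundary points with opposite normals. In suitable coordinates, neighborhoods of them map onto $\{y_n\geq g_+\}$ and $\{y_n\leq g_-\}$. Here $g_+\geq g_-$, and both functions vanish at $0$ together with their gradients. But $H>0$ says that $\Delta g_+(0)<0<\Delta g_-(0)$, which is impossible. So $P$ is injective. The Hessian bound shows that unit balls in $X$ have volume bounded below, so $P$ is also proper. Thus $v$, extended by zero, contradicts Theorem \ref{thm:known}(b).
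\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
We first prove that
\begin{equation}\label{eqn:est-1}
|A|\leq c \quad\text{on } M\cap B_{3/4}.
\end{equation}
If not, there are smooth stable domains $\Omega_i$ in $B_1$, with angles $\theta_i\to\theta\in[0,\pi/2]$, for which the maximum of $(7/8 - |x|)|A_{M_i}(x)|$ tends to infinity. Under (ii) we have $\theta\geq74^\circ$. Under (iii), since we are free to choose $\eps$, we may assume $\theta\in\{0,\pi/2\}$. We dilate about the projection of a maximum point and keep the same notation. Then $\Omega_i$ is a smooth stable domain in $B_{2R_i}(p_i)$, where
\[
p_i\in M_i, \qquad R_i\to\infty, \qquad |A_{M_i}(p_i)| = 1, \qquad |A_{M_i}|\leq2 .
\]
If $d(p_i)$ is unbounded, a subsequence of $(M_i,p_i)$ converges to a non-flat complete two-sided stable minimal immersion without boundary. This contradicts Theorem \ref{thm:known}(a). So $d(p_i)$ is bounded, and we translate so that $0\in\del M_i$ realizes it. There are three cases.

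\textbf{Case 1: $\theta = 0$.} By Lemma \ref{lem:small}, applied after a fixed dilation, $|A_{M_i}|\to0$ uniformly on $\cB_{r_0}(0)$ for some $r_0(n)>0$. Thus $d(p_i)\geq r_0$ for large $i$. The open balls $\cB_{d(p_i)}(p_i)$ do not meet $\del M_i$, so they subconverge locally smoothly to a connected minimal immersion. The limit is flat on a non-empty open set, and hence everywhere by analyticity. This contradicts $|A_{M_i}(p_i)| = 1$.

\textbf{Case 2: $\theta = \pi/2$.} When $\theta>0$, the boundary Schauder estimates for the contact angle condition are uniform in $i$. So a subsequence of $(M_i,p_i)$ converges smoothly to a non-flat complete stable capillary immersion with angle $\pi/2$. Its double across $\R^n$ is minimal and two-sided. It is also stable, as one sees by applying \eqref{eqn:stable} on each half. This contradicts Theorem \ref{thm:known}(a).

\textbf{Case 3: $0<\theta<\pi/2$.} Here $n\leq5$. Let $M_i'$ be the union of the components of $M_i\cap B_{\delta R_i}$ that meet $\R^n$. It contains $p_i$ for large $i$. By Theorem \ref{thm:area} and Remark \ref{rem:uniform}, there is $\Lambda$ independent of $i$ with
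\[
\haus^n(M_i'\cap B_r)\leq\Lambda r^n \quad\forall r\leq\delta R_i .
\]
Since the curvature is also bounded, a subsequence of the $M_i'$ converges smoothly up to the boundary, with locally finitely many sheets. The limit is a properly immersed stable capillary hypersurface with Euclidean area growth. Let $M_\infty$ be the union of its components that have non-empty boundary. Then $M_\infty$ is not flat, since it contains the limit of the $p_i$. We check the other hypotheses of Theorem \ref{thm:known}(c).

Let $S_i$ be the wet regions and $Z_i = \R^n\setminus S_i$. By \eqref{eqn:frame}, $[M_i'] + \cos\theta_i[Z_i]$ is stationary in $B_{\delta R_i}$ for vector fields tangent to $\R^n$. By Theorem \ref{thm:line}, the $Z_i$ subconverge in $L^1_{loc}$ to a set $Z$. The components we discarded are stationary on their own, so $[M_\infty] + \cos\theta[Z]$ is stationary in the same sense.

Suppose several sheets of $M_\infty$ meet at a point of $\R^n$. The contact lines of the approximating sheets are disjoint, so they are ordered graphs over a common hyperplane of $\R^n$. The thin gaps between them are alternately wet and dry. The two sheets on either side of a wet gap lean towards each other at the fixed angle $\theta<\pi/2$. For large $i$ they would intersect in $\R^{n+1}_+$, which is impossible. Hence there are exactly two sheets, and their normals $\bar\nu$ are opposite. In $\R^{n+1}_+$ the sheets of $M_\infty$ do not cross, so by the maximum principle the multiplicity is locally constant. We have just seen that it equals one near the boundary. Thus $M_\infty$ is embedded in $\R^{n+1}_+$. Theorem \ref{thm:known}(c) now says that $M_\infty$ is flat, a contradiction. This proves \eqref{eqn:est-1}.

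\vspace{3mm}

Finally we deduce \eqref{eqn:est-concl}. It follows from \eqref{eqn:est-1} unless $\theta$ and $x_1$ are both small, so assume they are. By \eqref{eqn:est-1} and a rescaling of Lemma \ref{lem:small}, there is $r_1(n)\in(0,1/8)$ such that $|A(x)|\leq c\sin\theta$ whenever $x\in M\cap B_{1/2}$ and $d(x)<r_1$. If instead $d(x)\geq r_1$, then the height is a positive harmonic function on $\cB_{r_1}(x)$, which has bounded geometry. The Harnack inequality and interior estimates give
\[
|\nabla x_1| + |\nabla^2x_1| \leq c\,x_1 \quad\text{at } x.
\]
Since $x_1$ is small, this forces $|w(x)|\geq1/2$. The identity $\nabla^2x_1 = wA$ then yields $|A(x)|\leq c\,x_1$.
\end{proof}

\end{document}
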